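\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\gldim}{\operatorname{gldim}}

\begin{document}

\title[Total preprojective algebras without cluster categories]{Total preprojective algebras\\ without cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16G10, 16E10}
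\keywords{preprojective algebra, tensor algebra, higher Auslander algebra, dominant dimension}

\begin{abstract}
Chan, Iyama and Marczinzik showed that the total $(d+1)$-preprojective algebra $\Psi$ of a $d$-representation-finite algebra $\Lambda$ is a $(d+1)$-Auslander algebra, and described it both as an endomorphism algebra and as a tensor algebra. Their proof passes through generalized cluster categories. We give a short proof of the whole theorem inside module categories. The global dimension of $\Psi$ is bounded using its tensor algebra structure, and the dominant dimension using an injective resolution whose first step splits over $\Lambda$. The existence of a $(d+1)$-cluster tilting module over the $(d+1)$-preprojective algebra, previously the main input, becomes a corollary.
\end{abstract}

\maketitle

\section{Our results}

The preprojective algebra of a hereditary algebra is the orbit algebra of the regular module under the inverse Auslander-Reiten translation \cite{BGL}. In Dynkin type one can also form the orbit algebra of the sum of all indecomposable modules. This larger algebra occurs in the work of Geiss, Leclerc and Schr\"oer on cluster algebras \cite{GLS1}. Chan, Iyama and Marczinzik \cite{CIM} named it the total preprojective algebra and determined its structure in the generality of higher Auslander-Reiten theory. The purpose of this paper is to give an elementary proof of their main theorem.

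We work over an arbitrary field $k$ and put $D:=\Hom_k(-,k)$. Modules are finitely generated right modules unless we say otherwise. For morphisms as well as arrows, $gf$ means first $f$, then $g$. For a finite dimensional algebra $A$, the inequality $\domdim A\ge n$ means that there is an exact sequence $0\to A\to I^0\to\cdots\to I^{n-1}$ with every $I^t$ projective-injective.

Fix $d\ge1$ and a finite dimensional algebra $\Lambda$ with $\gldim\Lambda\le d$. On $\mod\Lambda$ we have the functors
\[\tau_d:=D\Ext^d_\Lambda(-,\Lambda)\quad\text{and}\quad\tau_d^-:=\Ext^d_\Lambda(D\Lambda,-).\]
One calls $\Lambda$ \emph{$\tau_d$-finite} if some power of $\tau_d^-$ vanishes.

\begin{definition}[\cite{CIM}]
To $X\in\mod\Lambda$ one attaches the graded algebra
\[\Psi^X_\Lambda:=\bigoplus_{i\ge0}\Hom_\Lambda(X,\tau_d^{-i}X),\qquad g\cdot f:=\tau_d^{-i}(g)f\ \text{ for $f$ of degree $i$.}\]
The \emph{$(d+1)$-preprojective algebra} is $\Pi:=\Psi_\Lambda^\Lambda$. When $\Lambda$ is $\tau_d$-finite, $\Pi$ lies in $\mod\Lambda$, and the \emph{total $(d+1)$-preprojective algebra} is $\Psi:=\Psi_\Lambda^\Pi$.
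\end{definition}

For $d=1$, the theorem in question reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{CIM}}]\label{main 1}
For a hereditary algebra $H$ of Dynkin type with Auslander algebra $\Gamma=\End_H(\Pi)$, we have
\[\End_\Pi(\Pi\otimes_H\Pi)\simeq\Psi\simeq T_\Gamma\Hom_H(\Pi,\Pi\otimes_H\Pi_1)\]
and $\gldim\Psi\le3\le\domdim\Psi$.
\end{theorem}

A module $N$ is \emph{$d$-cluster tilting} if, for every module $Y$, the following three conditions are equivalent: $Y\in\add N$; $\Ext^i(N,Y)=0$ for $0<i<d$; $\Ext^i(Y,N)=0$ for $0<i<d$. Our algebra $\Lambda$ is \emph{$d$-representation-finite} if it has such a module. Hereditary algebras of Dynkin type are $1$-representation-finite, so Theorem \ref{main 1} is contained in the next statement.

\begin{theorem}[{\cite[Theorem 1.6]{CIM}}]\label{main d}
Assume that $\gldim\Lambda\le d$ and that $\Lambda$ is $\tau_d$-finite. Put $\Gamma:=\End_\Lambda(\Pi)$.
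\begin{enumerate}[\rm(a)]
\item $\Psi\simeq\End_\Pi(\Pi\otimes_\Lambda\Pi)$ as algebras.
\item If $\Lambda$ is $d$-representation-finite, then $\gldim\Psi\le d+2\le\domdim\Psi$. In other words, $\Psi$ is a $(d+1)$-Auslander algebra.
\item $\Psi\simeq T_\Gamma\Hom_\Lambda(\Pi,\Pi\otimes_\Lambda\Pi_1)$ as algebras.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are formal, and the difficulty lies in (b). In \cite{CIM}, and again in the recent survey \cite{CIM2}, part (b) is obtained by the higher Auslander correspondence \cite{I1} from the fact that $U:=\Pi\otimes_\Lambda\Pi$ is a $(d+1)$-cluster tilting $\Pi$-module. The proof of that fact in \cite{CIM} combines three substantial results:
\begin{enumerate}[$\bullet$]
\item Yamaura's description of the graded stable category of $\Pi$ as a derived category \cite{Y};
\item the equivalence of Iyama and Oppermann between the stable category of $\Pi$ and a generalized cluster category \cite[Theorem 4.15]{IO};
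\item the construction, by dg methods, of cluster tilting objects in such categories, due to Amiot \cite{Am} and Guo \cite{Gu}.
\end{enumerate}
For Dynkin quivers there is an earlier route. It proves rigidity by a dimension count with the Coxeter transformation \cite{GLS1}, and then appeals to the theory of maximal rigid modules \cite{GLS2}.

We need none of these results. The two inequalities in (b) come from two evident exact sequences,
\[0\to\Psi_{\ge1}\to\Psi\to\Gamma\to0\qquad\text{and}\qquad0\to\Pi_{\ge j}\to\Pi\to\Pi/\Pi_{\ge j}\to0.\]
Together with (c), the first gives $\gldim\Psi\le\gldim\Gamma+1$. The second, summed over $j$, starts an injective resolution of $U$. It splits over $\Lambda$, and this gains exactly one degree: the vanishing of $\Ext^i_\Lambda(\Pi,\Pi)$ for $0<i<d$ yields that of $\Ext^i_\Pi(U,U)$ for $0<i\le d$. Beyond textbook homological algebra, we quote only the basic properties of a $d$-cluster tilting $\Lambda$-module listed in Proposition \ref{AR}. Everything we need about $\Pi$-modules and $\Psi$-modules is proved here.

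The logical order of \cite{CIM} is thereby reversed, and we obtain the following as a consequence.

\begin{corollary}[cf.\ \cite{IO}, {\cite[Proposition 2.5]{CIM}}]\label{CT}
If $\Lambda$ is $d$-representation-finite, then the $\Pi$-module $\Pi\otimes_\Lambda\Pi$ is $(d+1)$-cluster tilting. If in addition $\Lambda$ is not semisimple, then $\gldim\Psi=d+2=\domdim\Psi$.
\end{corollary}

For completeness we also derive the quiver of $\Psi$ and its relations. Let $\Lambda$ be $d$-representation-finite, and suppose that $\Gamma=kQ/I$, where the vertices of $Q$ are the summands in a decomposition of the $\Lambda$-module $\Pi$ into pairwise non-isomorphic indecomposables. For each non-injective vertex $X$, identify $\tau_d^-X$ with a vertex by a fixed isomorphism, and adjoin an arrow $q_X:\tau_d^-X\to X$. Call the resulting quiver $\widetilde Q$. Put $q_X:=0$ for injective $X$, and
\[r_a:=aq_X-q_Y\tau_d^-(a)\in k\widetilde Q/(I)\quad\text{for each arrow $a:X\to Y$ of $Q$.}\]

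\begin{theorem}[{\cite[Theorem 1.7]{CIM}}]\label{presentation}
In this situation, $\Psi\simeq k\widetilde Q/(I,r_a\mid a\in Q_1)$.
\end{theorem}

Our contribution is the direct proof of Theorem \ref{main d}(b), and several of its ingredients are known. The bound on the global dimension of a tensor algebra is a case of a theorem of Roganov \cite{Ro}. The self-injectivity of $\Pi$ is due to Iyama and Oppermann \cite[Corollary 3.4]{IO}, and our proof is a variant of Grant's \cite{Gr}. The truncations of $\Pi$ already appear in \cite{Y} and \cite[Proposition 2.4]{CIM}, where they serve as tilting objects. The passage from self-extensions to dominant dimension goes back to M\"uller \cite{Mu}. Our proofs of (a), (c) and Theorem \ref{presentation} are shortened forms of those in \cite{CIM}.

\section{Preliminaries}

From now on an unadorned $\otimes$ is taken over $\Lambda$.

\subsection{Orbit algebras and induced modules}

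The following lemma is the adjunction between induction and restriction.

\begin{lemma}\label{induced}
Let $E$ be a finite dimensional $\Lambda$-bimodule, and let $T=\bigoplus_{i\ge0}T_i$ be its tensor algebra, where $T_i=E^{\otimes i}$. For $X\in\mod\Lambda$, restriction to $X=X\otimes T_0$ is an algebra isomorphism
\[\End_T(X\otimes T)\simeq\bigoplus_{i\ge0}\Hom_\Lambda(X,X\otimes T_i),\]
where the product on the right is $g\cdot f=(g\otimes 1_{T_i})f$ for $f$ of degree $i$.
\end{lemma}

\begin{proof}
A $\Lambda$-linear map $g:X\to X\otimes T$ has a unique $T$-linear extension $\tilde g$, given by $\tilde g(x\otimes t)=g(x)t$. On $X\otimes T_i$ this extension is $g\otimes1_{T_i}$. So if $f$ has degree $i$, then $\tilde g\tilde f$ restricts to $(g\otimes1_{T_i})f$.
\end{proof}

In the rest of this section, $\gldim\Lambda\le d$ and $E:=\Ext^d_\Lambda(D\Lambda,\Lambda)$. The functor $\Ext^d_\Lambda(D\Lambda,-)$ on right modules and the functor $\Ext^d_\Lambda(D-,\Lambda)$ on left modules are right exact, and both send $\Lambda$ to the bimodule $E$. Hence they are isomorphic to $-\otimes E$ and $E\otimes-$ respectively. This gives the familiar formulas
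\begin{equation}\label{tau}
\tau_d^-\simeq-\otimes E\qquad\text{and}\qquad\tau_d\simeq D(E\otimes D-)\simeq\Hom_\Lambda(E,-).
\end{equation}
Lemma \ref{induced} now says that $\Psi^X_\Lambda\simeq\End_T(X\otimes T)$. Taking $X=\Lambda$ identifies $\Pi$ with $T$ as a graded algebra, and therefore
\begin{equation}\label{orbit}
\Pi=T_\Lambda(E)\qquad\text{and}\qquad\Psi^X_\Lambda\simeq\End_\Pi(X\otimes\Pi)\ \text{ for all }X\in\mod\Lambda.
\end{equation}

\subsection{Self-injectivity of higher preprojective algebras}

We quote the following facts from higher Auslander-Reiten theory. For $d=1$ they are classical properties of representation-finite hereditary algebras and their Auslander algebras.

\begin{proposition}[{\cite[Propositions 1.2, 1.3 and Theorem 1.10]{I2}}]\label{AR}
Let $\Lambda$ be $d$-representation-finite, with $d$-cluster tilting module $N$.
\begin{enumerate}[\rm(a)]
\item $\tau_d$ induces a bijection from the isoclasses of indecomposable non-projective modules in $\add N$ to those of indecomposable non-injective modules in $\add N$. Its inverse is induced by $\tau_d^-$.
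\item $\Lambda$ is $\tau_d$-finite, and each indecomposable module in $\add N$ is isomorphic to $\tau_d^{-\ell}P$ for some indecomposable projective $P$ and some $\ell\ge0$.
\item $\gldim\End_\Lambda(N)\le d+1$.
\end{enumerate}
\end{proposition}

Note that $\add N$ contains $\Lambda$ and $D\Lambda$. As a $\Lambda$-module, $\Pi$ is $\bigoplus_{i\ge0}\tau_d^{-i}\Lambda$, so (a) and (b) show that $\add\Pi=\add N$. In particular,
\begin{equation}\label{input}
\Ext^i_\Lambda(\Pi,\Pi)=0\ \text{ for }0<i<d,\qquad\text{and}\qquad\gldim\End_\Lambda(\Pi)\le d+1.
\end{equation}

\begin{proposition}[cf.\ \cite{IO,Gr}]\label{selfinjective}
If $\Lambda$ is $d$-representation-finite, then $\Pi$ is self-injective.
\end{proposition}

\begin{proof}
Since $D\Pi\simeq\Hom_\Lambda(\Pi,D\Lambda)$, it is enough to show that the $\Pi$-module $J:=\Hom_\Lambda(\Pi,I)$ is projective for each indecomposable injective $\Lambda$-module $I$. We have $J=\bigoplus_{i\ge0}J_i$ with $J_i:=\Hom_\Lambda(\Pi_i,I)$. By adjunction and \eqref{tau},
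\[J_{i+1}\simeq\Hom_\Lambda(E,J_i)\simeq\tau_dJ_i,\]
and the action $m_i:J_{i+1}\otimes E\to J_i$ of $\Pi_1=E$ is the evaluation map.

Write $I\simeq\tau_d^{-\ell}P$ as in Proposition \ref{AR}(b). By Proposition \ref{AR}(a), we have $J_i\simeq\tau_d^{-(\ell-i)}P$ for $0\le i\le\ell$, and hence $J_i=0$ for $i>\ell$. For $i<\ell$ it follows that the modules $J_i$ and $J_{i+1}\otimes E$ are isomorphic. In particular $J_i$ is a quotient of a sum of copies of $E$. So the evaluation map $m_i$ is surjective, and it is bijective by comparing dimensions.

Thus the $\Pi$-linear multiplication map $J_\ell\otimes\Pi\to J$ sends $J_\ell\otimes\Pi_j$ bijectively onto $J_{\ell-j}$ for $0\le j\le\ell$. For $j>\ell$ we have $J_\ell\otimes\Pi_j\simeq\tau_d^{-(j-\ell)}I=0$. Therefore $J\simeq J_\ell\otimes\Pi\simeq P\otimes\Pi$ is projective.
\end{proof}

\section{Homological dimensions of extended tensor algebras}

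The Auslander-Reiten translation plays no role in the main argument. Let $\Lambda$ be any finite dimensional algebra, and let $E$ be any $\Lambda$-bimodule whose tensor algebra $T$ is finite dimensional. Write $M$ for $T$ viewed as a right $\Lambda$-module, and put
\[\Gamma:=\End_\Lambda(M),\qquad U:=M\otimes T,\qquad\Psi:=\End_T(U).\]
By Lemma \ref{induced}, $\Psi$ is graded with $\Psi_i=\Hom_\Lambda(M,M\otimes T_i)$ and $\Psi_0=\Gamma$. It is the \emph{extended tensor algebra} of \cite{CIM}.

Choose $n$ with $T_{n+1}=0$, and write $T_{\ge j}:=\bigoplus_{i\ge j}T_i$. Multiplication gives $T_j\otimes T\simeq T_{\ge j}$, so
\begin{equation}\label{U}
U\simeq\bigoplus_{j=0}^nT_{\ge j}\quad\text{as $T$-modules.}
\end{equation}
In particular, $T$ is a summand of $U$, and the restriction of $U$ to $\Lambda$ lies in $\add M$.

\begin{theorem}\label{tensor}
In the setting above, the following statements hold.
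\begin{enumerate}[\rm(a)]
\item $\Psi\simeq T_\Gamma(\Psi_1)$, and $\Psi$ is projective as a right $\Gamma$-module.
\item $\gldim\Psi\le\gldim\Gamma+1$.
\item Let $d\ge1$. If $T$ is self-injective and $\Ext^i_\Lambda(M,M)=0$ for $0<i<d$, then $\Ext^i_T(U,U)=0$ for $0<i\le d$, and $\domdim\Psi\ge d+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $Y\in\mod\Lambda$, consider the map
\[\Hom_\Lambda(M,Y)\otimes_\Gamma\Psi_i\to\Hom_\Lambda(M,Y\otimes T_i),\qquad g\otimes_\Gamma f\mapsto(g\otimes1_{T_i})f.\]
It is natural in $Y$ and bijective for $Y=M$, hence bijective for all $Y\in\add M$. For $Y=M\otimes T_1\simeq T_{\ge1}$ it is the multiplication $\Psi_1\otimes_\Gamma\Psi_i\to\Psi_{i+1}$. Thus $\Psi\simeq T_\Gamma(\Psi_1)$. The right $\Gamma$-module $\Psi=\Hom_\Lambda(M,U)$ is projective because $U\in\add M$ over $\Lambda$.

\smallskip
(b) By (a) we have $\Psi_{\ge1}\simeq\Psi\otimes_\Gamma\Psi_1$. This gives an exact sequence of $(\Psi,\Gamma)$-bimodules
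\[0\to\Psi\otimes_\Gamma\Psi_1\to\Psi\to\Gamma\to0,\]
which splits as a sequence of right $\Gamma$-modules. Let $S$ be a simple \emph{left} $\Psi$-module. The nilpotent ideal $\Psi_{\ge1}$ annihilates $S$, so applying $-\otimes_\Gamma S$ yields an exact sequence of left $\Psi$-modules
\[0\to\Psi\otimes_\Gamma(\Psi_1\otimes_\Gamma S)\to\Psi\otimes_\Gamma S\to S\to0.\]
The functor $\Psi\otimes_\Gamma-$ preserves projectives, and it is exact by (a). Hence the first two terms have projective dimension at most $\gldim\Gamma$, and $S$ has projective dimension at most $\gldim\Gamma+1$. As $\Psi$ is finite dimensional, this proves (b).

\smallskip
(c) By \eqref{U}, the inclusions $T_{\ge j}\subset T$ add up to an exact sequence of $T$-modules
\[\epsilon_0:\quad0\to U\to J^0\to C^1\to0,\qquad J^0:=\bigoplus_{j=0}^nT,\quad C^1:=\bigoplus_{j=0}^nT/T_{\ge j}.\]
Because of the grading, \emph{$\epsilon_0$ splits over $\Lambda$}, and $C^1\in\add M$ over $\Lambda$. Since $J^0$ is injective, we can continue $\epsilon_0$ to an injective resolution $J^\bullet$ of $U$ by exact sequences
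\[\epsilon_t:\quad0\to C^t\to J^t\to C^{t+1}\to0\qquad(t\ge1).\]
Each $J^t$ lies in $\add T$, so its restriction to $\Lambda$ lies in $\add M$.

We claim that $\epsilon_0,\dots,\epsilon_{d-1}$ remain exact under the functor
\[\Hom_T(U,-)\simeq\Hom_\Lambda(M,-).\]
For $\epsilon_0$ this follows from the splitting. Let $1\le t\le d-1$. All terms of $J^\bullet$ are annihilated by $\Ext^i_\Lambda(M,-)$ for $0<i<d$, so dimension shifting along $\epsilon_{t-1},\dots,\epsilon_1$ gives
\[\Ext^1_\Lambda(M,C^t)\simeq\Ext^2_\Lambda(M,C^{t-1})\simeq\cdots\simeq\Ext^t_\Lambda(M,C^1).\]
The last group vanishes since $C^1\in\add M$. This proves the claim.

By the claim and left exactness, we obtain an exact sequence of $\Psi$-modules
\begin{equation}\label{resolution}
0\to\Psi\to\Hom_T(U,J^0)\to\cdots\to\Hom_T(U,J^d)\to\Hom_T(U,J^{d+1}).
\end{equation}
In particular $\Ext^i_T(U,U)=0$ for $0<i\le d$. Each $\Hom_T(U,J^t)$ is projective, since $J^t\in\add T\subset\add U$. It is also injective: it lies in the additive closure of $\Hom_T(U,DT)\simeq D\Hom_T(T,U)$, and $\Hom_T(T,U)$ is a projective left $\Psi$-module because $T\in\add U$. Hence \eqref{resolution} shows that $\domdim\Psi\ge d+2$.
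\end{proof}

The main theorem follows by specializing the bimodule.

\begin{proof}[Proof of Theorem \ref{main d}]
Take $E=\Ext^d_\Lambda(D\Lambda,\Lambda)$. Then $T=\Pi$ by \eqref{orbit}, and $\Pi$ is finite dimensional since $\Lambda$ is $\tau_d$-finite.

(a) This is \eqref{orbit} for $X=\Pi$. The isomorphism respects the gradings, so the two meanings of $\Psi$ agree.

(b) Theorem \ref{tensor}(b) and \eqref{input} give $\gldim\Psi\le\gldim\Gamma+1\le d+2$. The hypotheses of Theorem \ref{tensor}(c) hold by Proposition \ref{selfinjective} and \eqref{input}, so $\domdim\Psi\ge d+2$.

(c) This is Theorem \ref{tensor}(a), since $\Psi_1=\Hom_\Lambda(\Pi,\Pi\otimes\Pi_1)$.
\end{proof}

The corollary is now an instance of the standard argument behind the higher Auslander correspondence \cite{I1}, which we spell out.

\begin{proof}[Proof of Corollary \ref{CT}]
Theorem \ref{tensor}(c) gives $\Ext^i_\Pi(U,U)=0$ for $0<i\le d$. Suppose that $\Ext^i_\Pi(U,Y)=0$ for $0<i\le d$. Injective $\Pi$-modules lie in $\add U$, so applying $\Hom_\Pi(U,-)$ to an injective resolution of $Y$ exhibits $\Hom_\Pi(U,Y)$ as a $(d+2)$-th syzygy over $\Psi$. It is therefore projective. Since $U$ is a generator, $\Hom_\Pi(U,-)$ is fully faithful, and so $Y\in\add U$. If instead $\Ext^i_\Pi(Y,U)=0$ for $0<i\le d$, apply $\Hom_\Pi(-,U)$ to a projective resolution of $Y$ and use that $U$ is a cogenerator. Thus $U$ is $(d+1)$-cluster tilting.

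Now suppose that $\gldim\Psi<\domdim\Psi$. Then $\Psi$ has a finite injective resolution with projective terms, and this resolution splits. So $\Psi$ is self-injective of finite global dimension, hence semisimple. Its quotient $\Gamma$ is then semisimple, and so is $\Lambda$, which has the form $e\Gamma e$ for an idempotent $e$.
\end{proof}

\section{Presentation by quiver and relations}

In view of Theorem \ref{main d}(c), we only have to present the $\Gamma$-bimodule $\Psi_1$.

\begin{proof}[Proof of Theorem \ref{presentation}]
Each $r_a$ is linear in the new arrows. Hence $k\widetilde Q/(I,r_a\mid a\in Q_1)$ is the tensor algebra of the $\Gamma$-bimodule $B$ with generators $q_X=e_Xq_Xe_{\tau_d^-X}$ and relations $r_a$. We show that $B\simeq\Psi_1$.

Let $p_X\in\Psi_1$ be the composite $\Pi\to\tau_d^-X\to\tau_d^-\Pi$ of the projection and the inclusion. It is zero for injective $X$, and otherwise $p_X=e_X\cdot p_X\cdot e_{\tau_d^-X}$. For an arrow $a:X\to Y$, both $a\cdot p_X$ and $p_Y\cdot\tau_d^-(a)$ equal the composite
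\[\Pi\to\tau_d^-X\xrightarrow{\tau_d^-(a)}\tau_d^-Y\to\tau_d^-\Pi.\]
So $q_X\mapsto p_X$ defines a bimodule map $\beta:B\to\Psi_1$. In $B$ we have $aq_X\in q_Y\Gamma$, and therefore $B=\sum_Xq_X\Gamma$. Consider the maps
\[\bigoplus_Xe_{\tau_d^-X}\Gamma\xrightarrow{(q_X\cdot)}B\xrightarrow{\ \beta\ }\Psi_1=\bigoplus_X\Hom_\Lambda(\Pi,\tau_d^-X),\]
where $X$ runs over the non-injective vertices. The first map is surjective, and the composite is the canonical bijection. Hence $\beta$ is bijective.
\end{proof}

\section{An example}

We trace the proof of Theorem \ref{tensor}(c) in a small case. Let $\Lambda$ be the path algebra of the linearly oriented quiver $A_{d+1}$ modulo the square of its radical. It is $d$-representation-finite, and the indecomposable summands of its $d$-cluster tilting module form an exact sequence
\[0\to X_0\xrightarrow{a_1}X_1\xrightarrow{a_2}\cdots\xrightarrow{a_d}X_d\xrightarrow{a_{d+1}}X_{d+1}\to0.\]
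Here $X_0$ is simple projective, $X_1,\dots,X_d$ are projective-injective, and $X_{d+1}=\tau_d^-X_0$ is simple injective. The algebra $\Gamma$ has arrows $a_1,\dots,a_{d+1}$ and relations $a_{i+1}a_i$. By Theorem \ref{presentation}, $\Psi$ has one more arrow $q:X_{d+1}\to X_0$ and one more relation $a_1q$.

The algebra $\Pi$ is the cyclic Nakayama algebra with radical square zero whose indecomposable projectives are $P_i:=X_i\otimes\Pi$ for $0\le i\le d$. We have $U=\Pi\oplus S$, where $S=\Pi_{\ge1}$ is the socle of $P_0$. The injective resolution of $S$ is periodic:
\[0\to S\to P_0\to P_1\to\cdots\to P_d\to P_0\to P_1\to\cdots.\]
Over $\Lambda$, its first map is the split inclusion $X_{d+1}\to X_0\oplus X_{d+1}$. Write $e_i$ for the idempotent at $X_i$. The part of \eqref{resolution} belonging to $S$ is
\[0\to e_{d+1}\Psi\to e_0\Psi\to e_1\Psi\to\cdots\to e_d\Psi\to e_0\Psi,\]
with $d+2$ projective-injective terms. Exactness fails at the next step, because the identity of $S$ does not lift along the surjection $P_d\to S$. This agrees with the equality $\domdim\Psi=d+2$.

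\end{document}
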